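\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Eflect}{E_{\mathrm{flect}}}
\newcommand{\Efract}{E_{\mathrm{fract}}}
\newcommand{\Slide}{\mathsf{S}}
\newcommand{\Hand}{\mathsf{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dfn}[1]{\emph{#1}}

\begin{document}

\title{Toric Promotion via Slides and Handoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams, Defant, and Striker computed the orbit sizes of toric promotion with reflections and refractions on a forest. We give a short proof of their formula. We factor the map as a \emph{slide}, which ignores the edges of the graph, composed with an involution that we call the \emph{handoff}. Up to rotation of the labels, every cycle of the slide has length $n-1$, and the handoff splices these cycles together along the edges of a tree. The same factorization gives a short proof of their formula for a cycle graph with an even number of refraction edges. It also settles the case of an odd number, which they left open.
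\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Toric Promotion and Billiards}

Defant \cite{Defant} defined \emph{toric promotion} by letting the toggles that make up Sch\"utzenberger's promotion wrap around a circle. Adams, Defant, and Striker \cite{ADS} recognized this operator as a discrete model of light bouncing among mirrors in a torus, and they extended it by allowing some walls to refract the light. We need only the combinatorial form of their system.

Throughout, $G=(V,E)$ is a simple graph on $n\geq 3$ vertices, and $E=\Eflect\sqcup\Efract$ is split into \dfn{reflection edges} and \dfn{refraction edges}. A \dfn{state} is a triple $(\sigma,i,\epsilon)$ consisting of a bijection $\sigma\colon V\to\Z/n\Z$ (the \dfn{labeling}), an index $i\in\Z/n\Z$, and a sign $\epsilon\in\{\pm1\}$. Write $s_i$ for the transposition $(i\,\,i+1)$ of $\Z/n\Z$, and put $e=\{\sigma^{-1}(i),\sigma^{-1}(i+1)\}$. \dfn{Toric promotion with reflections and refractions} is the map on states given by
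\begin{equation}\label{eq:Theta}
\Theta(\sigma,i,\epsilon)=\begin{cases}
(s_i\circ\sigma,\,i+\epsilon,\,\epsilon)&\text{if }e\notin E;\\
(\sigma,\,i+\epsilon,\,\epsilon)&\text{if }e\in\Eflect;\\
(s_i\circ\sigma,\,i-\epsilon,\,-\epsilon)&\text{if }e\in\Efract.
\end{cases}
\end{equation}

\subsection{Forests}

Let $T=(V_T,E_T)$ be a tree that is a component of $G$. Up to a global sign, there is exactly one function $c\colon V_T\to\{\pm1\}$ that changes sign across each refraction edge and keeps its sign across each reflection edge. Set $\chi(T)=\left|\sum_{v\in V_T}c(v)\right|$. Our main purpose is to give a simple proof of the main theorem of \cite{ADS}.

\begin{theorem}[\cite{ADS}]\label{thm:forest}
Suppose $G$ is a forest. Let $(\sigma,i,\epsilon)$ be a state, and let $T$ be the component of $G$ that contains $\sigma^{-1}(i+\frac12(1-\epsilon))$. Then the $\Theta$-orbit of $(\sigma,i,\epsilon)$ has size
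\[\frac{|V_T|\,n(n-1)}{\gcd(n,\chi(T))}.\]
\end{theorem}

Defant \cite{Defant} had proved the case $\Efract=\varnothing$ using jeu de taquin and a winding argument. The proof in \cite{ADS}, which is the only earlier proof of the full statement that we know, follows a stone around a circle of labels and a coin around $G$. Its core is an induction over the branches of $T$ \cite[Lemma~5.1]{ADS}. That induction keeps track of when the coin returns from a branch, which pairs of vertices meet in the meantime, and how the whole diagram looks afterward. Seekamp \cite{Seekamp} later adapted it to graphs with bridges.

Our proof does not follow the trajectory at all. We write $\Theta$ as a product of two simpler permutations and work up to rotation of the labels. On a suitable set, the first factor has one cycle of length $n-1$ for each vertex of $T$, and the second has one transposition for each edge of $T$. Their product is therefore a single cycle. No return times or intermediate diagrams have to be computed.

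Several of the ingredients are borrowed. From \cite{ADS} we take the stone picture, which was inspired by \cite{DMT}, and the strategy of first finding the period up to rotation and then finding the rotation. Merging cycles along a tree is the classical argument for D\'enes's theorem \cite{Denes} that the edges of a tree, viewed as transpositions, multiply to a long cycle. It is also the reason a plane tree has one face when maps are encoded by permutations \cite{LZ}. Walks around plane trees appear in the related work \cite{BHKMSSW} on the affine symmetric group, as \cite{ADS} points out. Our contribution is the factorization that makes this classical argument apply to $\Theta$.

\subsection{Cycles}\label{subsec:cycles}

Now let $G$ be a cycle. The maps
\[(\sigma,i,\epsilon)\mapsto(\sigma+1,\,i+1,\,\epsilon)\qquad\text{and}\qquad(\sigma,i,\epsilon)\mapsto(-\sigma,\,-i-1,\,-\epsilon)\]
commute with $\Theta$, so it is enough to treat states of the form $(\sigma,1,1)$. Read the labels as elements of $\{1,\ldots,n\}$. Name the vertices $v_0,v_1,\ldots,v_{n-1}$ in order around $G$, with indices modulo $n$, so that $\sigma(v_0)=1$ and $\sigma(v_1)<\sigma(v_{n-1})$.

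Let $(q_k)_{k\geq0}$ be the $(n-1)$-periodic sequence in $\Z/(n-1)\Z$ such that $q_k\equiv\sigma(v_k)$ for $1\leq k\leq n-1$. Any $n-1$ consecutive terms are distinct, so we may define $a_k\in\{1,\ldots,n-2\}$ by
\[a_k\equiv q_{k+1}-q_k\pmod{n-1}.\]
Let $p$ be the least period of $(a_k)$. It divides $n-1$, so it is coprime to $n$. Let $m$ be the average of $(a_k)$ over a period. It is an integer because $a_0+\cdots+a_{n-2}$ telescopes to $0$ modulo $n-1$. Finally, put $\epsilon_0=1$, and let $\epsilon_{k+1}$ be $\epsilon_k$ or $-\epsilon_k$ according as $\{v_k,v_{k+1}\}$ is a reflection edge or a refraction edge. Let $\mu$ be the number of $k\in\{0,\ldots,n-1\}$ with $\epsilon_k=1$. When $|\Efract|$ is even, $p$, $m$, and $\mu$ are the numbers called $p_\sigma$, $m_\sigma$, and $\mu_\sigma$ in \cite{ADS}.

\begin{theorem}[\cite{ADS}]\label{thm:even}
If $G$ is a cycle and $|\Efract|$ is even, then the $\Theta$-orbit of $(\sigma,1,1)$ has size
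\[\frac{np}{\gcd(n,\mu)}\bigl(\mu m+(n-\mu)(n-1-m)\bigr).\]
\end{theorem}

The odd case is posed as a problem in \cite[Section~7.1]{ADS}. Defant and Liu \cite{DefantLiu} showed that all trajectories are contractible for an odd cycle consisting of refraction edges, but we are not aware of an earlier formula for the orbit sizes. One comes out of the same computation that proves \cref{thm:even}.

\begin{theorem}\label{thm:odd}
If $G$ is a cycle and $|\Efract|$ is odd, then the $\Theta$-orbit of $(\sigma,1,1)$ has size $pn(n-1)$ when $p$ is odd, and it has size
\[\frac{pn(n-1)}{2}+\left(\sum_{k=0}^{n-1}(-1)^k\epsilon_k\right)\left(\sum_{k=0}^{p-1}(-1)^ka_k\right)\]
when $p$ is even.
\end{theorem}

\begin{example}
Let $n=7$, let every edge be a refraction edge, and give $v_0,\ldots,v_6$ the labels $1,2,5,6,3,4,7$. Then $(a_k)$ is $1,3,1,3,\ldots$ and $\epsilon_k=(-1)^k$. The orbit has size $42+7(1-3)=28$.
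\end{example}

\subsection{Outline}

\cref{sec:slides} introduces the factorization, which is valid for every graph. \cref{sec:forests} deduces \cref{thm:forest}, and \cref{sec:cycles} deduces \cref{thm:even,thm:odd}. \cref{sec:other} explains what the method says about other graphs. None of the proofs relies on a result from the papers cited above.

\section{Slides and Handoffs}\label{sec:slides}

Picture a state $(\sigma,i,\epsilon)$ by placing each vertex $v$ at position $\sigma(v)$ on a circle numbered clockwise by $\Z/n\Z$. We call $\epsilon$ the \dfn{direction}, with $1$ meaning clockwise. Put $j=i+\frac12(1-\epsilon)$, so that $\{j,j+\epsilon\}=\{i,i+1\}$. The vertex at position $j$ is the \dfn{rider}, and the vertex at position $j+\epsilon$ is the \dfn{target}. (In \cite{ADS}, the rider sits on a stone that points at the target.) The \dfn{ring} is the clockwise cyclic order of the $n-1$ vertices other than the rider.

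With $e$ as in \eqref{eq:Theta}, define the \dfn{slide} $\Slide$ and the \dfn{handoff} $\Hand$ by
\[
\Slide(\sigma,i,\epsilon)=(s_i\circ\sigma,\,i+\epsilon,\,\epsilon),\qquad
\Hand(\sigma,i,\epsilon)=\begin{cases}
(\sigma,\,i,\,\epsilon)&\text{if }e\notin E;\\
(s_i\circ\sigma,\,i,\,\epsilon)&\text{if }e\in\Eflect;\\
(\sigma,\,i,\,-\epsilon)&\text{if }e\in\Efract.
\end{cases}
\]
The slide is a bijection. The handoff preserves $i$ and $e$, so it is an involution. Comparing the three cases with \eqref{eq:Theta} gives
\[\Theta=\Slide\circ\Hand.\]

Both factors commute with the rotation $\cyc(\sigma,i,\epsilon)=(\sigma+1,i+1,\epsilon)$, all of whose orbits have size $n$. Call an orbit of $\cyc$ a \dfn{shape}. Then $\Slide$, $\Hand$, and $\Theta$ also permute the shapes. Specifying a shape is the same as specifying a rider, a direction, a ring, and a target. Indeed, the cyclic order of all $n$ vertices is recovered by inserting the rider into the ring next to the target, on the side dictated by the direction.

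\begin{lemma}\label{lem:local}
Consider a shape with rider $u$ and target $v$.
\begin{enumerate}[\upshape(a)]
\item The slide preserves the rider, the direction, and the ring, and it advances the target one step along the ring in the given direction.
\item If $\{u,v\}\notin E$, the handoff fixes the shape. Otherwise it makes $v$ the rider and $u$ the target, puts $u$ in the place of $v$ in the ring, and reverses the direction exactly when $\{u,v\}\in\Efract$.
\end{enumerate}
\end{lemma}

\begin{proof}
The slide moves $u$ from $j$ to $j+\epsilon$, moves $v$ the opposite way, and replaces $j$ by $j+\epsilon$. So $u$ is still the rider, the other vertices keep their cyclic order, and the new target is the vertex at $j+2\epsilon$. This proves (a). For (b), both swapping the labels $i,i+1$ and negating $\epsilon$ exchange the rider with the target. In either case $u$ and $v$ still occupy the consecutive positions $i$ and $i+1$, and no other vertex moves.
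\end{proof}

Call a cycle of $\Slide$ on shapes a \dfn{lap}. By \cref{lem:local}(a), a lap is specified by a rider, a direction, and a ring, and it consists of $n-1$ shapes, one for each possible target.

The next lemma takes us from shapes back to states.

\begin{lemma}\label{lem:lift}
Let $\xi$ be a state, let $\OO$ be the $\Theta$-orbit of its shape, and let $d$ be the sum of the directions of the shapes in $\OO$. Then the $\Theta$-orbit of $\xi$ has size $|\OO|\,n/\gcd(n,d)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Theta}, each application of $\Theta$ adds the new direction to the index $i$. The state $\Theta^{|\OO|}(\xi)$ has the same shape as $\xi$, and its index is larger by $d$, so it equals $\cyc^d(\xi)$. Hence $\Theta^{k|\OO|}(\xi)=\cyc^{kd}(\xi)$, which is $\xi$ exactly when $n\mid kd$. Since $\Theta^t(\xi)=\xi$ forces $|\OO|$ to divide $t$, the lemma follows.
\end{proof}

\section{Forests}\label{sec:forests}

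Recall that if $x$ and $y$ lie in different cycles of a permutation $\pi$, then passing to $\pi\circ(x\,\,y)$ merges those two cycles into the cycle $x\mapsto\pi(y)\mapsto\cdots\mapsto y\mapsto\pi(x)\mapsto\cdots\mapsto x$ and leaves the others alone.

\begin{proof}[Proof of \cref{thm:forest}]
Root $T$ at the rider $r$ of the given state, and let $L_r$ be the lap containing the shape of that state. Working outward from $r$, we choose for each $v\in V_T$ a lap $L_v$ with rider $v$. If $v$ is a child of $u$, let $x_v$ be the shape in $L_u$ with target $v$, let $y_v=\Hand(x_v)$, and let $L_v$ be the lap containing $y_v$. These laps have different riders, so their union $\OO$ has $|V_T|(n-1)$ elements.

A shape in $\OO$ is determined by its rider and target. The shapes in $\OO$ whose rider and target are adjacent are therefore exactly the $x_v$ and $y_v$, one for each orientation of each edge of $T$. The handoff swaps $x_v$ with $y_v$ and fixes the rest of $\OO$. Thus $\Theta$ preserves $\OO$ and acts on it as
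\[\Slide\circ\prod_{v\in V_T\setminus\{r\}}(x_v\,\,y_v).\]
Start with $\Slide$, whose cycles are the laps $L_v$, and multiply by these disjoint transpositions one at a time, taking parents before children. The transposition $(x_v\,\,y_v)$ merges the still untouched cycle $L_v$ into the cycle containing the lap of the parent of $v$. So $\OO$ is a single $\Theta$-orbit.

Let $c(v)$ be the direction of $L_v$. By \cref{lem:local}(b), $c$ changes sign across exactly the refraction edges of $T$. The directions of the shapes in $\OO$ thus add up to $d=\pm(n-1)\chi(T)$. Since $\gcd(n,d)=\gcd(n,\chi(T))$, \cref{lem:lift} completes the proof.
\end{proof}

\begin{example}
Take $V=\{1,2,3\}$, $\Eflect=\{\{1,2\}\}$, and $\Efract=\{\{2,3\}\}$. There is only one cyclic order on two vertices, so we may write $uv^\pm$ for the shape with rider $u$, target $v$, and direction $\pm1$. Starting from $12^+$, the construction gives
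\[\Slide=(12^+\ 13^+)(21^+\ 23^+)(31^-\ 32^-)\qquad\text{and}\qquad\Hand=(12^+\ 21^+)(23^+\ 32^-)\]
on $\OO$. The product is the $6$-cycle $(12^+\ 23^+\ 31^-\ 32^-\ 21^+\ 13^+)$, and $d=2$. The corresponding orbits of states have size $6\cdot3/\gcd(3,2)=18$, in agreement with \cite[Figure~1]{ADS}.
\end{example}

\section{Cycles}\label{sec:cycles}

In this section $G$ is a cycle, and we use the notation of \cref{subsec:cycles}. Let $\OO$ be the $\Theta$-orbit of the shape of $(\sigma,1,1)$. As in \cite[Section~6]{ADS}, the rider will travel steadily around $G$. Here we can write down all the laps that it uses.

For $k\geq0$, let $L_k$ be the lap with rider $v_k$ and direction $\epsilon_k$ whose ring is obtained by placing $v_{k+j}$ at position $q_{k+j}$ on the circle $\Z/(n-1)\Z$, for $1\leq j\leq n-1$. Let $x_k$ and $y_k$ be the shapes in $L_k$ with targets $v_{k+1}$ and $v_{k-1}=v_{k+n-1}$, respectively. These are the only shapes in $L_k$ that $\Hand$ moves. Their targets lie at positions $q_{k+1}$ and $q_{k+n-1}=q_k$, so
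\[x_k=\Slide^{b_k}(y_k),\qquad\text{where}\quad b_k=\begin{cases}a_k&\text{if }\epsilon_k=1;\\ n-1-a_k&\text{if }\epsilon_k=-1.\end{cases}\]
Since $q_{k+n}=q_{k+1}$, the ring of $L_{k+1}$ is the ring of $L_k$ with $v_{k+n}=v_k$ in the place of $v_{k+1}$. Hence $\Hand(x_k)=y_{k+1}$ by \cref{lem:local}(b). It follows that after $x_{k-1}$, the map $\Theta$ visits the block of shapes
\[\Slide(y_k),\ \Slide^2(y_k),\ \ldots,\ \Slide^{b_k}(y_k)=x_k.\]
All of them have direction $\epsilon_k$, and only the last is moved by $\Hand$.

The shape of $(\sigma,1,1)$ lies in $L_0$. Because $\sigma(v_1)<\sigma(v_{n-1})$, repeated slides take it to $x_0$ before $y_0$, so $x_0\in\OO$. As $\Hand$ moves $x_0$, a return to $x_0$ can occur only at the end of a block. Thus $\OO$ consists of the blocks numbered $1,\ldots,K$, without repetition, where $K$ is the least positive integer with $x_K=x_0$.

The shapes $x_k$ and $x_0$ have the same rider and target exactly when $n\mid k$. In that case, the ring of $L_k$ has $v_j$ at position $q_{k+j}$. This agrees with the ring of $L_0$ if and only if $q_{k+j}-q_j$ is independent of $j$, that is, if and only if $p\mid k$. Therefore,
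\[K=\min\{k>0:\ n\mid k,\ \ p\mid k,\ \ \epsilon_k=1\}.\]
In particular, $(a_k)$ and $(\epsilon_k)$ are $K$-periodic, so we may sum over $0\leq k<K$ in place of $1\leq k\leq K$. Let $N$ be the number of such $k$ with $\epsilon_k=-1$, and let $A=\sum_{k=0}^{K-1}\epsilon_ka_k$. Then
\[|\OO|=\sum_{k=0}^{K-1}b_k=(n-1)N+A\qquad\text{and}\qquad d=\sum_{k=0}^{K-1}\epsilon_kb_k=Km-(n-1)N\equiv N\pmod n.\]
By \cref{lem:lift}, the $\Theta$-orbit of $(\sigma,1,1)$ has size
\begin{equation}\label{eq:master}
\frac{n}{\gcd(n,N)}\bigl((n-1)N+A\bigr).
\end{equation}
To evaluate $A$, we use the Chinese remainder theorem. If $(f_k)$ is $s$-periodic, $(g_k)$ is $t$-periodic, and $\gcd(s,t)=1$, then
\begin{equation}\label{eq:CRT}
\sum_{k=0}^{st-1}f_kg_k=\left(\sum_{k=0}^{s-1}f_k\right)\left(\sum_{k=0}^{t-1}g_k\right).
\end{equation}

\begin{proof}[Proof of \cref{thm:even}]
Here $\epsilon_{k+n}=\epsilon_k$, so $K=np$ and $N=(n-\mu)p$. Since $p$ is coprime to $n$, we have $\gcd(n,N)=\gcd(n,\mu)$, and \eqref{eq:CRT} gives $A=(\mu-(n-\mu))pm$. Substituting into \eqref{eq:master} yields the formula.
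\end{proof}

\begin{proof}[Proof of \cref{thm:odd}]
Here $\epsilon_{k+n}=-\epsilon_k$, so $K=\mathrm{lcm}(2n,p)$ and $N=K/2$. Thus $n\mid N$, and \eqref{eq:master} equals $(n-1)K/2+A$. If $p$ is odd, then $K=2np$, and \eqref{eq:CRT} gives $A=0$ because $\epsilon_0+\cdots+\epsilon_{2n-1}=0$. If $p$ is even, then $n$ is odd and $K=np$. In this case, apply \eqref{eq:CRT} to the $n$-periodic sequence $(-1)^k\epsilon_k$ and the $p$-periodic sequence $(-1)^ka_k$.
\end{proof}

\section{Other Directions}\label{sec:other}

For an arbitrary graph $G$, form a graph $\widehat G$ with a vertex for each lap and an edge for each $2$-cycle of $\Hand$ on shapes. By \cref{lem:local}, sending a lap to its rider is a covering map $\widehat G\to G$. The slide cyclically orders the edges at each vertex, so $\widehat G$ is a ribbon graph in the sense of \cite{LZ}, and the $\Theta$-orbits of shapes correspond to its faces. In this language, the proof in \cref{sec:forests} says that a connected cover of a tree is that tree, which has one face. In \cref{sec:cycles}, the relevant component of $\widehat G$ is a cycle of length $K$. This suggests the following problem.

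\begin{question}
For which other graphs $G$ can one determine the components of $\widehat G$ and the genus of each component?
\end{question}

\end{document}
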